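\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Kak}{\mathsf{K}}
\newcommand{\ib}{{\bar i}}
\DeclareMathOperator{\codim}{codim}

\title{The Degrees of Freedom of MIMO Interference Channels with Arbitrary Coherence Blocks and No State Information at Transmitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the degree-of-freedom (DoF) region of the two-user MIMO interference channel under isotropic block fading, without channel state information at the transmitters, when each of the four links has its own coherence blocks. The antenna numbers, block lengths and offsets are arbitrary. Zhu and Guo found the region when all links change together. The general region is described by linear inequalities whose coefficients are ranks of explicit matrices, and is achieved by Gaussian Han--Kobayashi codes with precoding in time. The converse applies to all codes. In full generality it uses the Kakeya maximal inequality, a consequence of the local smoothing theorem announced in 2026. It needs no such input in several broad cases, for instance if the direct links are i.i.d., or if one receiver has as many antennas as the two transmitters together.
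\end{abstract}

\section{Introduction}

The high-SNR behavior of an interference channel depends strongly on what the transmitters know about the fading. Without channel state information at the transmitters (CSIT), the DoF region of the two-user MIMO channel was bounded in \cite{Huang,Vaze1} and then determined for isotropic fading by Zhu and Guo \cite{ZG}. A second proof appears in \cite{Vaze2}. The theorem of \cite{ZG} requires all four links to change at the same instants. Its authors note that the conclusion can fail for unequal or staggered blocks, and they leave that case aside.

This paper removes the requirement. The model is given in Section~\ref{s:model}, and the region is stated as Theorem~\ref{t:main} in Section~\ref{s:main}. The converse occupies Section~\ref{s:conv}. It shows that the best way to exploit unequal blocks is to confine each private signal to a subspace of time within each block of its outgoing cross link.

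The closest related works are \cite{Jafar,KeWang}. For the configuration $(M_1,N_1,M_2,N_2)=(1,2,3,4)$, Jafar \cite{Jafar} achieved the pair $(1,1.5)$ by blind alignment under a particular block structure, whereas aligned blocks allow only $(1,1)$. Ke and Wang \cite{KeWang} found the region when the channel variation is created by reconfigurable antennas, and our precoders have the form used there. The aligned image method of \cite{DJ} gives converses for fading with bounded densities, but it does not cover the present problem. We know of no earlier converse matching general block structures. In the example above, Corollary~\ref{c:ex} gives the answer for every structure. If the direct link of user~1 is i.i.d.\ and the cross link to receiver~1 has coherence time $T$, the corner point is $(1,\,1+\lfloor T/2\rfloor/T)$. Thus $(1,1.5)$ is unachievable for every odd $T$.

Two tools are borrowed from other fields. Lemma~\ref{l:cut} rests on a theorem of Schofield \cite{Sch}. Lemma~\ref{l:round}, which accounts for the rounding just seen, is an entropy counterpart of Zahl's theorem on unions of lines \cite{Zahl}. Its proof adapts the broad--narrow argument of \cite{BG}, the induction on scales of \cite{Guth} and the notion of saturation in \cite{Hoch}.

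One further input needs comment. For general blocks the converse uses a weak form of the Kakeya maximal inequality. That inequality follows from Sogge's local smoothing conjecture \cite{Sogge,Tao}, which is proved in all dimensions in a 2026 manuscript of OpenAI, as reported in \cite{Kul}. We have not examined that manuscript. Theorem~\ref{t:main} therefore displays the dependence and lists cases that are free of it.

\section{Channel Model}\label{s:model}

Transmitter $j$ has $M_j$ antennas and receiver $i$ has $N_i$ antennas. We write $\ib=3-i$. In slot $t$, receiver $i$ observes
\[
y_i[t]=H_{i1}[t]x_1[t]+H_{i2}[t]x_2[t]+z_i[t],
\]
where the noise is white complex Gaussian of unit variance. Each input has average power at most $\gamma$. The receivers know their incoming matrices, and the transmitters know only the statistics.

Time is divided into frames of $F$ slots. Each link $(i,j)$ has an arbitrary partition $\Pi_{ij}$ of the frame into intervals, called its \emph{blocks}. The matrix $H_{ij}$ is constant on a block and i.i.d.\ across blocks, and the links are independent. Periodic blocks that never share a boundary are treated in Section~\ref{s:stag}.

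As in \cite{ZG}, each matrix $H$ is \emph{isotropic}, meaning that $HU$ has the law of $H$ for every unitary $U$, and $\EE\|H\|^2<\infty$. We also assume that $H$ has a density, so that ranks take their generic values, and that $\EE\log^+\|H^+\|<\infty$, where $H^+$ is the pseudo-inverse. Rayleigh fading satisfies all of these conditions.

The DoF region $\DD$ is the set of limits of $(R_1,R_2)/\log\gamma$ over achievable rate pairs as $\gamma\to\infty$. Logarithms are to base 2. Let $\BB_j=\Pi_{\bar j j}$ be the blocks of the cross link leaving transmitter $j$, and let $\nu_j=\min(M_j,N_{\bar j})$ be its rank. Let $T$ be the largest length of a block in $\BB_1$ or $\BB_2$.

\section{The Main Theorem and Achievability Proof}\label{s:main}

A \emph{profile} $k=(k_1,k_2)$ assigns an integer $0\le k_B\le|B|$ to each block $B$ of $\BB_1$ and of $\BB_2$. We write $|k_j|$ for the sum of the entries of $k_j$, and $\top$ for the largest choice $k_B=|B|$. For $J\subseteq\{1,2\}$, the profile $k^J$ is obtained by replacing $k_j$ with $\top$ for $j\notin J$.

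Suppose that in each block $B\in\BB_j$ user $j$ sends the matrix $\Xi_BP_B$. Here $\Xi_B$ is an $M_j\times k_B$ matrix of symbols and $P_B$ is a $k_B\times|B|$ precoder. Let $r_i(k)$ be the rank, for generic precoders and channels, of the linear map from all the symbols of a frame to the noiseless output of receiver $i$.

Let $\DD^*$ be the set of pairs $(d_1,d_2)\ge0$ for which there are a random profile $k$ and numbers $c_1,c_2\ge0$ with
\begin{equation}\label{e:region}
Fd_i+c_\ib+\nu_\ib\,\EE|k_\ib|\;\le\;\sum_{j\in J}c_j+\EE\,r_i(k^J),
\qquad i=1,2,\quad J\subseteq\{1,2\}.
\end{equation}
These constraints are linear in $d$, $c$ and the law of $k$, so $\DD^*$ is a computable polytope.

The Kakeya statement that we use is the following.

\smallskip\noindent
$\Kak(m)$: \emph{For all $\lambda,\eta>0$ there is $c>0$ with this property. Consider the $\delta$-neighborhoods of $K$ unit segments in $\mathbb R^m$ with $\delta$-separated directions. A measurable set containing a fraction $\lambda$ of each has volume at least $c\,\delta^{\eta}K\delta^{m-1}$.}
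\smallskip

It follows from the Kakeya maximal inequality in $\mathbb R^m$ by H\"older's inequality. The case $m=3$ was proved by Wang and Zahl \cite{WZ}.

\begin{theorem}\label{t:main}
For all antenna numbers and all block partitions, $\DD^*\subseteq\DD$, and $\Kak(2T+1)$ implies
\[
\DD=\DD^*.
\]
Equality holds without any Kakeya input if each user $i$ satisfies one of these conditions:
\begin{enumerate}
\item[(a)] $M_i\le N_\ib$ or $N_i\ge M_1+M_2$;
\item[(b)] the direct link $H_{ii}$ changes in every slot;
\item[(c)] $\Pi_{ii}$ refines $\BB_i$, and either $M_\ib\le N_i$ or $\Pi_{ii}=\BB_1=\BB_2$.
\end{enumerate}
\end{theorem}

The aligned blocks of \cite{ZG} fall under (c). Lemma~\ref{l:cut} below expresses $r_i$ as a minimum cut. Under (b) this becomes
\begin{equation}\label{e:iid}
r_i(k)=\min_{\Omega\subseteq\{1,\dots,F\}}\Big\{N_i(F-|\Omega|)+M_i\sum_{B\in\BB_i}\min(k_B,|B\cap\Omega|)+\nu_\ib\sum_{B\in\BB_\ib}\min(k_B,|B\cap\Omega|)\Big\}.
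\end{equation}

\begin{IEEEproof}[Proof of achievability]
We use the Han--Kobayashi scheme \cite{HK} in the superposition form of \cite{CMG}. A frame is one channel use, and $k$ is the time-sharing variable. The common signal of each user is white Gaussian. The private signal is $\Xi_BP_B$, with Gaussian symbols and fixed generic precoders. Both have power proportional to $\gamma$. Per frame, give user $i$ the common pre-log $\min(c_i,Fd_i)$ and the private pre-log $(Fd_i-c_i)^+$, each reduced slightly if it is positive.

Receiver $i$ treats the other private signal, of rank $\nu_\ib|k_\ib|$, as noise. Its own message must be decoded correctly, which leaves four error events. Index them by the set $J$ of users whose common message is correct. The mutual information governing event $J$ is a difference of two log-determinants. By dominated convergence its pre-log is $\EE r_i(k^J)-\nu_\ib\EE|k_\ib|$.

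The messages in error have total pre-log less than $Fd_i+c_\ib-\sum_{j\in J}c_j$. The only exception is $i\in J$ with private rate zero, and that event cannot occur. Hence \eqref{e:region} makes all error probabilities vanish.
\end{IEEEproof}

\begin{corollary}\label{c:ex}
Let $(M_1,N_1,M_2,N_2)=(1,2,3,4)$. For $B\in\Pi_{12}$, let $\lambda_B$ be the largest size of its intersection with a block of $\Pi_{11}$. Put
\[
\theta_B=\min(|B|-\lambda_B,\lfloor|B|/2\rfloor),\qquad \theta=\frac1F\sum_B\theta_B.
\]
For all partitions, $\DD$ consists of the nonnegative pairs with
\[
d_1\le1,\qquad \tfrac32d_1+d_2\le3,\qquad 2d_1+d_2\le3+\theta .
\]
\end{corollary}

\begin{IEEEproof}
Both users satisfy (a), and $r_2(k)=|k_1|+3|k_2|$. Since $r_i(k)-|k_1|$ is nonincreasing in $k_1$, we may set $k_1=0$ and add $\EE|k_1|$ to $c_1$. Put $l_B=|B|-k_B$ for $B\in\BB_2$. Lemma~\ref{l:cut} gives
\[
r_1(\top,k_2)-2|k_2|=\sum_B\min(2l_B,\,l_B+|B|-\lambda_B,\,|B|)=\sum_B\min(2l_B,\,l_B+\theta_B,\,|B|),
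\]
where the second equality holds because $l_B$ is an integer. The last summands are concave with integer breakpoints. So for a given $l=\EE\sum_Bl_B/F$, the largest mean of the sum is $F\min(2l,l+\theta,1)$. The best choices are $c_1=Fd_1$ and $c_2=F(2l-d_1)$. Then \eqref{e:region} reduces to $d_1\le\min(2l,l+\theta,1)$ and $d_2\le3-d_1-l$. Eliminating $l$ gives the claim.
\end{IEEEproof}

\section{Proof of the Converse of Theorem~\ref{t:main}}\label{s:conv}

We extract a random profile from an arbitrary code. The entry $k_B$ will measure how much one more antenna could learn in block $B$, beyond what the unintended receiver sees.

\subsection{Fading Statistics and Quantization}

Consider a code of $n$ frames, and let $B$ now range over the blocks of all frames. As in \cite[Lemma~1]{ZG}, isotropy lets us generate the cross matrix on $B\in\BB_j$ as $L_B[I_{\nu_j}\;0]Q_B$. Here $Q_B$ is a Haar unitary matrix and $L_B$ is independent of it with full column rank. Let $Q$ collect all the $Q_B$. Let $\Lambda$ collect the $L_B$ and the direct matrices.

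Fix an integer $S$, and put
\[
\epsilon=1/S,\qquad \ell=2\lfloor(\log\gamma)/(2S)\rfloor,\qquad \delta_s=2^{-s\ell/2}.
\]
Let $[x]_s$ denote $x$ with all real and imaginary parts rounded down to multiples of $\delta_s$. We call $s$ the \emph{level}. One level of one complex coordinate carries $\ell$ bits.

Constants in $O(\cdot)$ may depend on $\epsilon$ but not on $\gamma$, $n$ or the code. We write $a\lesssim b$ if
\[
a\le b+(C\epsilon+o(1))\,n\log\gamma .
\]
Here $C$ depends only on $F$ and the antenna numbers. The term $o(1)$ vanishes as $\gamma\to\infty$ for fixed $\epsilon$, uniformly in $n$ and the code. Entropy is denoted by $\Ent$.

Write $x_j/\sqrt\gamma=m_j+X_j+e_j$, where $m_j$ is the integer part and $X_j$ is the fractional part rounded to level $S$. The power constraint gives $\Ent(m_j)=O(n)$. Let $X_B$ be the matrix of inputs $X_j$ in block $B\in\BB_j$, and let $y_{B,a}$ be row $a$ of $Q_BX_B$. Define
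\[
V_j=\{[y_{B,a}]_S:B\in\BB_j,\ a\le\nu_j\},\qquad Y_i=[H_{i1}X_1+H_{i2}X_2]_S .
\]
Given $m_1,m_2,Y_i$ and the channels, $y_i$ is known up to an error of bounded power. Thus $I(x_1,x_2;y_i|Q,\Lambda)\le\Ent(Y_i|Q,\Lambda)+O(n)$. Given $x_i,y_i,m_\ib$ and the channels, applying $L_B^+$ recovers $V_\ib$ up to $O(n)$ bits. Thus $I(x_\ib;y_i|x_i,Q,\Lambda)\ge\Ent(V_\ib|Q)-O(n)$. For reliable codes, Fano's inequality now gives
\begin{equation}\label{e:fano}
nFR_i\lesssim I(x_i;y_i|Q,\Lambda)\lesssim\Ent(Y_i|Q,\Lambda)-\Ent(V_\ib|Q).
\end{equation}

\subsection{Preliminary Results}

Fix a receiver $i$ and the channels of one frame. A \emph{cut} $E$ assigns a subspace $E_B\subseteq\CC^{M_j}$ to every $B\in\BB_j$, for $j=1,2$. Its \emph{value} at $k$ is $\sum_Bk_B\codim E_B+\Gamma(E)$, where
\[
\Gamma(E)=\sum_{t}\dim\big(H_{i1}[t]E_{B_1(t)}+H_{i2}[t]E_{B_2(t)}\big)
\]
and $B_j(t)\in\BB_j$ is the block containing $t$. Call a cut \emph{plain} if $E_B\in\{0,\CC^{M_i}\}$ for all $B\in\BB_i$. The next lemma is proved in Appendix~\ref{a:cut}.

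\begin{lemma}\label{l:cut}
The following hold almost surely.
\begin{enumerate}
\item The minimum value of a cut at $k$ is $r_i(k)$.
\item There is a largest minimizing cut $E(k)$, and it is nondecreasing in $k$. Its vector $u(k)$ of codimensions is deterministic, and
\begin{equation}\label{e:super}
r_i(k')\le r_i(k)+u(k)\cdot(k'-k)\quad\text{for all }k'.
\end{equation}
The space $E_B(k)$ is the whole space if $k_B=|B|$. For $B\in\BB_\ib$ it contains the kernel of the cross matrix.
\item Both statements hold within the class of plain cuts under (b), or if $N_i\ge M_1+M_2$, or if only $k_i\in\{0,\top\}$ is considered.
\end{enumerate}
\end{lemma}

For a discrete variable $A$, let $\iota(A|Z)$ be the information density, that is, minus the logarithm of the conditional probability of the observed value. It obeys the chain rule exactly. Markov's inequality gives
\begin{equation}\label{e:rules}
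\Pr\{\iota(A|Z,Z')>\iota(A|Z)+x\}\le2^{-x},\qquad
\Pr\{\iota(A|Z)>\log K+x\}\le2^{-x},
\end{equation}
where the second bound assumes that $A$ has at most $K$ values given $Z$.

We write $\xi\preceq\xi'$ if $\Pr\{\xi>\xi'+\eta\ell\}\to0$ for every $\eta>0$, uniformly in the input law. Two variables are \emph{equivalent} if each has boundedly many values given the other and the conditioning. By \eqref{e:rules}, exchanging equivalent variables does not affect $\preceq$.

The following lemma, proved in Appendix~\ref{a:round}, is the source of integrality.

\begin{lemma}\label{l:round}
Let $p,q\in\CC^b$ be bounded random vectors with finitely many values. Let $\zeta\in\CC$ be independent of them, bounded, and of bounded density. Put $y=p+\zeta q$. For $1\le s'<s\le S$ and every $\eta>0$,
\[
\ell\Big\lceil\tfrac1\ell\,\iota\big([q]_{s'}\,\big|\,[q]_{s'-1},[y]_S,\zeta\big)-\eta\Big\rceil\;\preceq\;\iota\big([y]_s\,\big|\,[y]_{s-1},\zeta\big).
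\]
\end{lemma}

Now fix a user $j$ and write $\nu=\nu_j$. An \emph{array} has an integer entry for each block $B\in\BB_j$ and each level $s=1,\dots,S$. Dot products and the sum $|\cdot|$ run over all entries. A \emph{staircase} is an array $0\le u\le M_j$ that is nonincreasing in $s$. It defines the observation
\[
V(u)=\{[y_{B,a}]_s:a\le u_{B,s}\}.
\]
In particular, $V(\nu)$ is the same information as $V_j$.

A \emph{label} $\kappa$ is a function of $(X_1,X_2,Q)$ with $2^{O(n)}$ values. For a staircase $u$ determined by a label, put $\hh(u)=\Ent(V(u)|Q,\kappa)$. Refining the label changes this by $O(n)$, so we leave the label implicit. Suppose that the first $\nu$ rows of each $Q_B$ are multiplied by a $\nu\times\nu$ unitary matrix $W_B$ determined by the label. We then write $V^W(u)$ and $\hh^W(u)$.

For a staircase $v\ge\nu$ determined by $\kappa$, define
\begin{equation}\label{e:slope}
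\sigma_{B,s}=\frac1\ell\max_{a>\nu,\ s'\le s}\iota\big([y_{B,a}]_{s'}\,\big|\,[y_{B,a}]_{s'-1},V(v),Q,\kappa\big),
\end{equation}
where an empty maximum is zero. The \emph{slope array} $k[\kappa,v]$ has the entries $\min(|B|,\lceil\sigma_{B,s}-\epsilon\rceil)$. It is nondecreasing in $s$, and it can be appended to a label at a cost of $O(n)$ bits. It bounds both the gain from adding observations and the loss from removing them, as shown in Appendix~\ref{a:slope}.

\begin{lemma}\label{l:slope}
\begin{enumerate}
\item Let $k$ be the entrywise minimum of slope arrays $k[\kappa_\mu,v_\mu]$, and let $v'\ge v\ge v_\mu$ for all $\mu$. If one label determines all these labels and arrays, then
\[
\hh(v')\le\hh(v)+\ell\,\EE\,(k+\epsilon)\cdot(v'-v)+O(n).
\]
\item Let $\kappa$ determine a staircase $w$ and rotations $W$, and put $v=\max(w,\nu)$. Then
\[
\hh^W(w)\lesssim\hh(v)-\ell\,\EE\,k[\kappa,v]\cdot(v-w).
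\]
\end{enumerate}
\end{lemma}

The last lemma, proved in Appendix~\ref{a:kak}, is the only place where $\Kak$ is used.

\begin{lemma}\label{l:kak}
Assume $\Kak(2T+1)$. Let $\kappa$ determine a staircase $u$ and $M_j\times M_j$ unitary matrices $U_B$. Define $\widetilde V$ like $V(u)$, with $U_B$ in place of $Q_B$. Then $\Ent(\widetilde V|Q,\kappa)\lesssim\hh(u)$.
\end{lemma}

Since $\Lambda$ is independent of $(X_1,X_2,Q)$, the matrices $W_B$ and $U_B$ in these lemmas may also depend on $\Lambda$, provided that we condition on it.

\subsection{Proof of the Converse under $\Kak(2T+1)$}\label{s:proof}

\subsubsection{Stable slopes}
Let $C_1n$ bound the number of bits appended to the label in Step~2 below. The constant $C_1$ depends only on $F$ and $\epsilon$. Start with the trivial label $\kappa^0$ and $k_j^0=k[\kappa^0,\nu_j]$, and append both arrays to $\kappa^0$. Suppose that some extension $\kappa$ of $\kappa^0$ by at most $C_1n$ bits satisfies
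\[
\EE\big|(k_j^0-k[\kappa,\nu_j])^+\big|>\epsilon nS
\]
for some $j$. Then replace $k_j^0$ by $\min(k_j^0,k[\kappa,\nu_j])$, and replace $\kappa^0$ by $\kappa$ with this slope array appended. Since $|k^0_1|+|k^0_2|\le2nSF$, the process stops within $2F/\epsilon$ steps. So the final $\kappa^0$ is a label.

By Lemma~\ref{l:slope}(2), all $w\le\nu_j$ and $W$ determined by such an extension of the final label satisfy
\begin{equation}\label{e:down}
\hh^W(w)\lesssim\Ent(V_j|Q)-\ell\,\EE\,k_j^0\cdot(\nu_j-w).
\end{equation}

\subsubsection{Lowering the slopes of one user}
Revealing extra rows in some blocks can reduce the slopes in others, so we reveal them in rounds. Fix $i$ and write $\nu=\nu_i$. For an array $k$ of user $i$, let $k_{f,s}$ be its entries in frame $f$ at level $s$. Define
\[
G^-(k)=\sum_{f,s}r_i(k_{f,s},\top)-\nu|k|,\qquad
G^+(k)=\sum_{f,s}r_i(k_{f,s},k^0_{\ib,f,s})-\nu|k|,
\]
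where the profile of user $i$ is listed first. Let $u^-(k)$ and $u^+(k)$ collect the codimensions of user $i$ in the corresponding largest minimizing cuts. By Lemma~\ref{l:cut}, $u^-\le u^+$, and both are nonincreasing in $k$. They are staircases when $k$ is nondecreasing in $s$. By the submodularity of rank, $G^+-G^-$ is nondecreasing.

Start from $k^0=k_i^0$ and $\kappa^0$. In round $m=0,1,\dots$ put
\[
u^m=u^-(k^m),\qquad v^m=\max(u^m,\nu),\qquad k^{m+1}=\min(k^m,k[\kappa^m,v^m]),
\]
and append the new slope array to $\kappa^m$ to obtain $\kappa^{m+1}$. Let $m^-$ be the first round with $\EE|k^m-k^{m+1}|\le\epsilon nS$. After it, continue with $u^+$ in place of $u^-$ until this inequality holds again, at round $m^+$. There are at most $F/\epsilon+2$ rounds. Throughout, $k^m$ is nonincreasing and $u^m$ is nondecreasing in $m$.

Let $m=m^\pm$, $G=G^\pm$ and $v^{-1}=\nu$. Apply Lemma~\ref{l:slope}(1) to each round and Lemma~\ref{l:slope}(2) to round $m$. The stopping rule allows us to replace $k^{m+1}$ by $k^m$, so
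\begin{align}
\hh(u^m)&\lesssim\Ent(V_i|Q)+\ell\,\EE\Big[\sum_{\mu\le m}k^\mu\cdot(v^\mu-v^{\mu-1})-k^m\cdot(v^m-u^m)\Big]\notag\\
&=\Ent(V_i|Q)+\ell\,\EE\big[k^m\cdot(u^m-\nu)+\Sigma_m\big].\label{e:up}
\end{align}
The second line is summation by parts, with
\[
\Sigma_m=\sum_{\mu<m}(k^\mu-k^{\mu+1})\cdot(u^\mu-\nu)^+ .
\]

Define $\hat k^m$ entry by entry. It equals $k^\mu$ for the first $\mu<m$ at which that entry of $u^\mu$ exceeds $\nu$, and it equals $k^m$ if there is no such $\mu$. We claim that
\begin{equation}\label{e:freeze}
G(k^m)+\Sigma_m\le G(\hat k^m).
\end{equation}
Put $q^\mu=\min(k^\mu,\hat k^m)$, so that $q^0=\hat k^m$ and $q^m=k^m$. For $\mu<m$, the difference $q^\mu-q^{\mu+1}$ equals $k^\mu-k^{\mu+1}$ where $u^\mu>\nu$, and it vanishes elsewhere. Also $u^\pm(q^\mu)\ge u^\pm(k^\mu)\ge u^\mu$. Hence \eqref{e:super} gives
\[
G(q^\mu)-G(q^{\mu+1})\ge(u^\pm(q^\mu)-\nu)\cdot(q^\mu-q^{\mu+1})\ge(u^\mu-\nu)^+\cdot(k^\mu-k^{\mu+1}).
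\]
Summing over $\mu$ proves \eqref{e:freeze}.

We have $\hat k^{m^+}\le\hat k^{m^-}\le k_i^0$. For each realization, let $\hat k_i$ be whichever of these two arrays has the larger $G^-$. Since $G^+-G^-$ is nondecreasing,
\begin{equation}\label{e:both}
G^-(\hat k_i)\ge G^-(\hat k^{m^-}),\qquad G^+(\hat k_i)\ge G^+(\hat k^{m^+}),\qquad \hat k_i\le k_i^0 .
\end{equation}

\subsubsection{Cut-set bounds}
Fix $i$, and let $\kappa$ be the last label of Step~2 for this user. For $J=\{1,2\}$, $\{i\}$, $\{\ib\}$ and $\emptyset$, take respectively the pair of arrays
\[
(k^{m^+},k^0_\ib),\qquad(k^{m^-},\top),\qquad(\top,k^0_\ib),\qquad(\top,\top).
\]
In frame $f$ at level $s$, use the largest minimizing cut for the corresponding profile. These cuts increase with $s$. Each block therefore has an orthonormal basis of row vectors whose first $\codim E_{B,s}$ members span the annihilator of $E_{B,s}$, for every $s$. Let $u$ and $w$ be the staircases of codimensions for users $i$ and $\ib$. Let $\widetilde V_i$ and $\widetilde V_\ib$ be the observations that they define in these bases.

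The subspaces of user $\ib$ contain the kernels of the cross matrices. In the coordinates $[I\;0]Q_B$, the value of such a cut depends only on $\Lambda$. Hence $\widetilde V_\ib=V^W(w)$, where $w\le\nu_\ib$ and $W$ is determined by $(\kappa,\Lambda)$. The bases of user $i$ are also determined by $(\kappa,\Lambda)$, so Lemma~\ref{l:kak} gives
\begin{equation}\label{e:compare}
\Ent(\widetilde V_i|Q,\Lambda,\kappa)\lesssim\hh(u).
\end{equation}

The two observations give the columns of each $X_B$ modulo $E_{B,s}$, with error $O(\delta_s)$. In slot $t$, they therefore place the noiseless output near a known translate of the subspace that appears in $\Gamma$. The error is $O(\delta_s)$ times the norms of the channel matrices. Given level $s-1$ of $Y_i$, level $s$ thus costs $\ell$ bits per dimension of that subspace, plus $O(1)$ bits on average. Consequently
\[
\Ent(Y_i|Q,\Lambda)\lesssim\hh(u)+\EE\,\hh^W(w)+\ell\,\EE\sum_{f,s}\Gamma(E_{f,s}),
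\]
where the middle term is averaged over $\Lambda$.

For $j\notin J$, the staircase of user $j$ is zero. For $j\in J$, apply \eqref{e:down} if $j=\ib$, and \eqref{e:up} if $j=i$. The terms containing $u$ and $w$ combine with $\Gamma$ to form the values of the cuts, which equal $r_i$. Next apply \eqref{e:freeze} and \eqref{e:both}. Finally, $r_i(k)-\nu_\ib|k_\ib|$ is nonincreasing in $k_\ib$, because an extra precoder row adds at most $\nu_\ib$ to the rank. So $k^0_\ib$ may be replaced by $\hat k_\ib$. With $\hat k=(\hat k_1,\hat k_2)$, we obtain for all $i$ and $J$
\begin{equation}\label{e:final}
\Ent(Y_i|Q,\Lambda)\lesssim\sum_{j\in J}\big(\Ent(V_j|Q)-\ell\nu_j\EE|\hat k_j|\big)+\ell\,\EE\sum_{f,s}r_i(\hat k^J_{f,s}).
\end{equation}

\subsubsection{Passing to the limit}
Let $k$ be the profile $\hat k_{f,s}$ at a uniformly random frame and level, and put
\[
c_j=\frac{\Ent(V_j|Q)}{nS\ell}-\nu_j\EE|k_j|.
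\]
The $c_j$ are bounded. Taking $w=0$ in \eqref{e:down} shows that $c_j\ge-C\epsilon-o(1)$. Divide \eqref{e:fano} and \eqref{e:final} by $nS\ell$, and note that $S\ell=\log\gamma+O(1)$. This gives \eqref{e:region} for $d_i=R_i/\log\gamma$, up to $C\epsilon+o(1)$. Let $\gamma\to\infty$ and then $\epsilon\to0$, along subsequences on which $c$ and the law of $k$ converge. We conclude that $\DD\subseteq\DD^*$.

\subsection{Proof of the Converse under (a), (b) or (c)}

Only \eqref{e:compare} needs a new justification. Note that the slope arrays of user $j$ vanish if $M_j\le N_{\bar j}$.

Under (a) or (b), use plain cuts throughout, as Lemma~\ref{l:cut}(3) permits. The rows of $Q_B$ then serve as the basis, and $\widetilde V_i=V(u)$.

Under (c), fix $J$. We first show that for each $B\in\BB_i$, the subspaces $E_B(k)$ that can occur form a chain.

If $M_\ib\le N_i$, then $k_\ib$ is identically $0$ or identically $\top$. The subspaces of user $\ib$ may be fixed at $0$ or at the whole space. The value then splits into a sum over $\BB_i$, so $E_B(k)$ depends only on $k_B$ and increases with it.

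Otherwise the blocks are aligned and the cross matrix is onto. Let $H$ be the direct matrix on $B$. For every invertible $g$ preserving $\ker H$ there is an invertible $g'$ with $Hg=g'H$. Acting by $g$ on $E_B$, and by $g'$ on the image of the other subspace, preserves the values of cuts. The largest minimizer is therefore invariant, which forces $E_B(k)\in\{0,\ker H,\CC^{M_i}\}$.

Now draw the direct matrices $\widetilde H$ as part of $\Lambda$. Let the rows of a unitary matrix $U_B$ be a basis adapted to the annihilators of the resulting chain. Use $\widetilde HU_B^\dagger Q_B$ as the direct matrices within $B$. Each direct block lies in a single $B$, so by isotropy the links into receiver $i$ keep their joint law. Hence $\Ent(Y_i|Q,\Lambda)$ is unchanged. Steps~1 and~2 are also unchanged, since they use only the deterministic codimensions. The adapted basis is now $Q_B$, so again $\widetilde V_i=V(u)$. This completes the proof of Theorem~\ref{t:main}.

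\subsection{Staggered Blocks}\label{s:stag}

Suppose that the links have coherence times at most $T_0$ and arbitrary offsets. Let $F_0$ be a large common multiple of the coherence times. Discard the first $T_0$ of every $F_0$ slots. No block meets two of the remaining stretches, so these form a channel as in Section~\ref{s:model}.

Section~\ref{s:proof} uses reliability only in the first inequality of \eqref{e:fano}. The rest bounds the mutual informations for arbitrary independent inputs. The discarded slots add at most $N_iT_0/F_0$ to $d_i$. Hence, under the hypotheses of Theorem~\ref{t:main}, the DoF region is the limit of the polytopes $\DD^*$ of the truncated channels, with error $O(1/F_0)$. For example, equal coherence times $T$ with relative offset $\tau$ between $H_{11}$ and $H_{12}$ give $\theta=\min(\tau,T-\tau)/T$ in Corollary~\ref{c:ex}.

\section{Concluding Remarks}

Gaussian codes with generic precoding in time capture all the DoF that unequal coherence blocks offer to two users. Blocks that are not intervals, such as time--frequency tiles, are not covered, because the proof of Lemma~\ref{l:cut} uses the order of time.

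Some input of Kakeya type cannot be avoided in general. Let $M_j=2$ and $N_j=1$, with Rayleigh fading. Let each frame consist of one direct block and two cross blocks of length $T$. Then $r_i(k)\le|k_1|+|k_2|$, so $\DD^*$ is given by $d_1+d_2\le1$.

Let $q$ be uniform on the grid of mesh $\gamma^{-1/2}$ in the unit cube of $\CC^T$. Suppose that for some bounded $p(q)$, the points $p+\zeta q$ met only $\gamma^{T-\eta}$ grid cubes on average over $|\zeta|\le1$. This would contradict the Kakeya conjecture for complex lines. With an independent copy $q'$ of $q$, send $(q+q',p)$ on the two antennas in the first cross block and $(q',p)$ in the second. A channel proportional to $(1,a)$ and then to $(1,a')$ reveals $q'+a'p$ and $q+(a-a')p$. The pre-log is $2T$ on the direct link, where $a=a'$. On the cross link it is at most $2T-\eta'$ for some $\eta'>0$. Let the users send this signal in alternate frames. One of them can add a Gaussian message of pre-log $\eta'$ per pair of frames. Each receiver decodes it from the other user's frames and cancels it. The sum DoF would then exceed one.

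\appendices

\section{Proof of Lemma~\ref{l:cut}}\label{a:cut}

\emph{Part 1.} Restricting the columns of each $\Xi_B$ to $E_B$ removes $\sum k_B\codim E_B$ dimensions and leaves an image of dimension at most $\Gamma(E)$. So the value of every cut is almost surely at least $r_i(k)$.

For the reverse inequality, write $M=M_i$, $M'=M_\ib$ and $N=N_i$. Denote blocks by $A\in\Pi_{ii}$, $B\in\BB_i$ and $B'\in\BB_\ib$. Denote the direct and cross matrices by $H_A$ and $G_{B'}$.

We first reduce to the case in which $\Pi_{ii}$ refines $\BB_i$ or $\BB_\ib$. If $M\ge N$, split the blocks $A$ along $\BB_i$ and give each piece its own full-rank matrix. Each $B$ shares at most one $A$ with earlier blocks, and any two such matrices differ by an invertible right factor. Proceeding from left to right, substitutions $\Xi_B\mapsto g_B\Xi_B$ therefore make the matrices equal on each $A$. So splitting does not change the generic rank. If $M<N$, split along $\BB_\ib$ and multiply the outputs on each $B'$ by an invertible matrix instead. The original realizations are among those of the split pattern, so it suffices to find a good cut for every realization of the latter.

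For a quiver without oriented cycles, put
\[
\langle\alpha,\beta\rangle=\sum_v\alpha_v\beta_v-\sum_{v\to w}\alpha_v\beta_w .
\]
Schofield's theorem \cite[Theorem~5.4]{Sch} has the following consequence. The space of homomorphisms from a general representation of dimension $\alpha$ to a general one of dimension $\beta$ has dimension $\langle\alpha,\beta'\rangle$, for some $\beta'$ such that every representation of dimension $\beta$ has a subrepresentation of dimension $\beta'$.

Take the following vertices, where $e=A\cap B$ and $e'=A\cap B'$ run over the nonempty intersections:
\[
\begin{array}{c|ccccccc}
 &B&B'&\tilde B'&A&\tilde A&e&e'\\\hline
\alpha&k_B&k_{B'}&k_{B'}&|A|&|A|&|e|&|e'|\\
\beta&M&M'&N&M&N&M&N
\end{array}
\]
The arrows, and their maps in the two representations, are
\[
\begin{array}{c|cccc}
 &A\to\tilde A&B'\to\tilde B'&e\to A,\ e'\to\tilde A&e\to B,\ e'\to\tilde B'\\\hline
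\alpha&I&I&\text{inclusion}&\text{columns of the precoder}\\
\beta&H_A&-G_{B'}&I&I
\end{array}
\]
A homomorphism is exactly a choice of symbols $\Xi_B,\Xi_{B'}$ whose noiseless output vanishes.

General representations are isomorphic to ones of this form. For $\beta$, the identity arrows form a forest, because the intersection graph of two interval partitions is a forest. For $\alpha$, each $A$ has only one piece $e$ or only one piece $e'$, so bases can be transported from the pieces of the other kind.

Thus, for every channel realization, $M|k_i|+M'|k_\ib|-r_i(k)=\langle\alpha,\beta'\rangle$, where $\beta'$ is the dimension vector of a subrepresentation $(E_v)$. Expanding the form gives
\[
\langle\alpha,\beta'\rangle=\sum_Bk_B\beta'_B+\sum_{B'}k_{B'}\beta'_{B'}-\sum_t\big(\beta'_B-\beta'_e+\beta'_{\tilde A}+\beta'_{\tilde B'}-\beta'_{e'}\big),
\]
where the last summand uses the blocks containing $t$. We have $E_e\subseteq E_B$, $H_AE_e\subseteq E_{\tilde A}$, $G_{B'}E_{B'}\subseteq E_{\tilde B'}$ and $E_{e'}\subseteq E_{\tilde A}\cap E_{\tilde B'}$. So that summand is at least
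\[
\dim(E_B/E_e)+\dim(E_{\tilde A}+E_{\tilde B'})\ge\dim(H_AE_B+G_{B'}E_{B'}).
\]
The cut $(E_B,E_{B'})$ therefore has value at most $r_i(k)$.

\emph{Part 2.} The function $\Gamma$ is submodular on the lattice of cuts, and codimension is modular. Let $k\le k'$, and let $E$ and $E'$ be minimizers at $k$ and $k'$. The value of $E\cap E'$ at $k$ plus that of $E+E'$ at $k'$ is then at most $r_i(k)+r_i(k')$. So $E+E'$ is a minimizer at $k'$. This proves that $E(k)$ exists and is monotone.

The realizations admitting a cut with given dimensions and a given upper bound on $\Gamma$ form a Zariski closed set, since Grassmannians are complete. Such a set is either everything or null, so $u(k)$ is almost surely constant. The cut $E(k)$ is a semialgebraic, hence measurable, function of the channels. Evaluating it at $k'$ gives \eqref{e:super}.

Enlarging $E_B$ by one dimension saves $k_B$ and adds at most $|B|$ to $\Gamma$. It adds nothing if the new direction is in the kernel of the cross matrix. This proves the remaining assertions.

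\emph{Part 3.} Plain cuts form a sublattice, so it suffices to exhibit a plain minimizer. This is immediate for $k_i\in\{0,\top\}$. If $N\ge M_1+M_2$, the zero cut is a minimizer, since the rank is $M|k_i|+M'|k_\ib|$.

Under (b), the desired signal modulo the interference space is a generic combination of rank-one maps, one for each entry of each $H_{ii}[t]$. The generic rank of $\sum_\mu z_\mu a_\mu b_\mu^{\mathsf T}$ equals
\[
\min_I\big(\operatorname{rank}\{a_\mu:\mu\in I\}+\operatorname{rank}\{b_\mu:\mu\notin I\}\big)
\]
by the matroid intersection theorem \cite{Lov}. In each slot, any $I$ charges all transmit coordinates or all receive coordinates. Let $\Omega$ be the set of slots of the first kind. Adding back the dimension of the interference gives \eqref{e:iid}.

For a minimizing $\Omega$, let $E_B$ be the whole space if $k_B>|B\cap\Omega|$. Otherwise let it be $0$ for user $i$, and the kernel of the cross matrix for user $\ib$. This plain cut has value at most \eqref{e:iid}.

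\section{Proof of Lemma~\ref{l:round}}\label{a:round}

Suppose the lemma fails. Then there are $\eta,\pi>0$, an integer $1\le k\le b$ and a sequence $\ell\to\infty$ such that, with probability at least $\pi$,
\begin{equation}\label{e:bad}
\iota([q]_{s'}|[q]_{s'-1},[y]_S,\zeta)>(k-1+\eta)\ell,\qquad
\iota([y]_s|[y]_{s-1},\zeta)<(k-\eta)\ell .
\end{equation}
The second event is determined by $(\zeta,[y]_S)$. So there is a set $\mathcal G$ of values of this pair, of probability at least $\pi/2$, on which the second event holds and the posterior law of $q$ gives mass at least $\pi/2$ to the first.

\emph{Finding independent directions.} Fix a large power $K$ of two. Consider dyadic cubes of side $\rho=\delta_{s'-1}K^{-m}$, for $0\le m<m_0=\lfloor\ell/(2\log K)\rfloor$. Put $\beta=\pi/(16m_0)$. For a posterior arising from $\mathcal G$, call a cube \emph{narrow} if all but a fraction $\beta$ of its mass lies within $\rho/K$ of a complex affine subspace of dimension $k-1$.

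Suppose that at every scale the other cubes have total mass at most $\beta$. After discarding mass $\pi/8$, what remains meets at most $CK^{2(k-1)}$ children of each cube, where $C$ depends only on $b$. For large $K$ and $\ell$, it then meets at most $2^{(k-1+\eta/2)\ell}$ cubes of level $s'$ in each cube of level $s'-1$. The first event in \eqref{e:bad} would have mass at most $\pi/8+2^{-\eta\ell/2}$, a contradiction.

So at some scale the cubes that are not narrow have mass greater than $\beta$. By pigeonholing, one scale $\rho\ge\delta_{s-1}$ works on a part of $\mathcal G$ of probability at least $\pi/(2m_0)$.

Let $\bar q$ be the corner of the $\rho$-cube containing $q$. Draw $k+1$ conditionally independent copies $(p_m,q_m)$, $0\le m\le k$, of $(p,q)$ given $(\zeta,[y]_S,\bar q)$. Each copy is independent of $\zeta$. Let $\mathcal E$ be the event that $(\zeta,[y]_S)\in\mathcal G$ and each $q_m$, $m\ge1$, is farther than $\rho/K$ from the affine span of its predecessors. The definition of narrowness gives
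\[
\Pr(\mathcal E)\ge\frac{\pi\beta^{k+1}}{2m_0}\ge\ell^{-O(1)}.
\]
On $\mathcal E$, the matrix with columns $e_m=(1,(q_m-\bar q)/\rho)$ has singular values bounded above and below.

\emph{Adding the directions.} In what follows, inequalities hold on $\mathcal E$ up to an arbitrarily small multiple of $\ell$, outside an event of probability $2^{-c\ell}$. They all follow from \eqref{e:rules}. Put
\[
z=(\rho\zeta,\ [y]_S-\zeta\bar q).
\]
For every $m$ we have $z=(0,p_m)+\rho\zeta e_m+O(\delta_S)$.

Divide $[s-1,s]$ into $g$ equal windows, using dyadic grids for fractional levels. Let $D$ consist of $\bar q$ and the vectors $e_m$ rounded to accuracy $2^{-\ell/(2g)}$. Given $\bar q$, it has $2^{O(\ell/g)}$ values. Complete the rounded vectors to a well-conditioned basis.

Consider a window $[x,x']$. Given $[z]_x$, $D$ and $(p_m,q_m)$, all coordinates of $z$ in this basis except the $m$th have boundedly many values at level $x'$. Expand $[z]_{x'}$ by the chain rule over the coordinates. Condition the $m$th term further on the other coordinates and on $(p_m,q_m)$. This yields
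\[
\iota([z]_{x'}|[z]_x,D)\ge\sum_{m=0}^k\iota([z]_{x'}|[z]_x,D,p_m,q_m).
\]
Sum over the windows. Then remove $D$ from the conditioning, which on the right costs $O(\ell/g)$ once. We obtain
\[
\iota([z]_s|[z]_{s-1},\bar q)\ge\sum_{m=0}^k\iota([z]_s|[z]_{s-1},p_m,q_m)-O(\ell/g)\ge(k+1)\ell-O(\ell/g).
\]
The last step holds because, given $(p_m,q_m)$, the point $z$ is equivalent to $\rho\zeta$ at each level. Here $\zeta$ is bounded with bounded density, and $\rho\ge\delta_{s-1}$.

Conditioning on $\tau=[\rho\zeta]_s$ lowers the left side by at most $\ell$. Given $(\tau,\bar q)$, the point $z$ is equivalent at levels $s-1$ and $s$ to $p+\tau(q-\bar q)/\rho$. That vector is conditionally independent of $\zeta$, so we may condition on $\zeta$ itself. Given $(\zeta,\bar q)$, the point $z$ is equivalent to $y$. Dropping $\bar q$, we find
\[
\iota([y]_s|[y]_{s-1},\zeta)\ge k\ell-O(\ell/g).
\]
For large $g$ this contradicts \eqref{e:bad}, since $\ell^{-O(1)}$ exceeds $2^{-c\ell}$.

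\section{Proof of Lemma~\ref{l:slope}}\label{a:slope}

\emph{Part 1.} Fix the value of the label. Add the missing variables $[y_{B,a}]_s$, with $v_{B,s}<a\le v'_{B,s}$, in order of increasing $s$. Level zero costs $O(n)$ bits in all. If $k_{B,s}=|B|$, the new variable costs at most $\ell k_{B,s}$ bits. Otherwise choose $\mu$ attaining the minimum at $(B,s)$. The conditioning in \eqref{e:slope} for $(\kappa_\mu,v_\mu)$ is a function of what is already known. By Gibbs' inequality, the cost is at most the conditional mean of that information density. This is at most $\ell(k_{B,s}+\epsilon)$.

\emph{Part 2.} The label may depend on $Q$, so we first record how to handle weak dependence.

\emph{Transfer.} Let $X=(X_1,X_2)$, let $Z$ be any random variable, and put $\Delta=I(Q_B;X,Z)$. Let $\mathsf P$ be the law of $(X,Z,Q_B)$, and let $\mathsf P_0$ be the law under which $Q_B$ is independent of $(X,Z)$. Every event satisfies
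\[
\mathsf P(\mathcal E)\le\frac{\Delta+1}{\log(1/\mathsf P_0(\mathcal E))}.
\]
Information densities under the two laws differ by a log-likelihood ratio. Under $\mathsf P$ this ratio has mean at most $\Delta$ and negative part of mean at most $\log e$. So a relation $\preceq$ proved under $\mathsf P_0$ fails under $\mathsf P$ with probability $(1+\Delta)o(1)$. Our variables have $2^{O(\ell)}$ values, so taking expectations loses $(1+\Delta)o(\ell)$.

\emph{One block.} Assume that $Q_B$ is independent of $(X,Z)$ and that $Z$ determines $w$ and $W$. Drop $B$ from the notation. Define $\sigma^Z$ as in \eqref{e:slope}, conditioning on $Z$, $Q_B$ and this block's part of $V(v)$. We claim that for every $\eta>0$,
\begin{equation}\label{e:one}
\ell\sum_{s=2}^S(v_s-w_s)\lceil\sigma^Z_{s-1}-\eta\rceil\preceq\iota\big(V(v)\,\big|\,V^W(w),Z,Q_B\big).
\end{equation}
By Haar invariance and equivalence, we may take $W=I$. By the chain rule and \eqref{e:rules}, it suffices to show the following for $s\ge2$ and $w_s<a\le\nu$. The information density of $[y_a]_s$, given $[y_a]_{s-1}$, $Z$, $Q_B$ and the other rows of $V(v)$, is $\succeq\ell\lceil\sigma^Z_{s-1}-\eta\rceil$.

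Consider a pair $a'>\nu$, $s'\le s-1$ in the maximum defining $\sigma^Z_{s-1}$. Its term vanishes unless row $a'$ appears in $V(v)$ only to a level $s''<s'$, or not at all. Condition on $Z$, on the rows of $Q_B$ other than $a$ and $a'$, and on their observations. The two remaining rows form a Haar basis of a fixed plane. So $(y_a,y_{a'})$ is the image of a pair $(p,q)$, determined by $X$, under an independent Haar matrix $R\in U(2)$. With $\zeta=R_{12}/R_{11}$,
\[
y_a=R_{11}(p+\zeta q),\qquad y_{a'}=\frac{R_{21}}{R_{11}}\,y_a+\frac{\det R}{R_{11}}\,q .
\]
The variable $\zeta$ has a bounded density, and it is bounded outside an event of arbitrarily small probability. On the bounded event, $y_a$ is equivalent to $p+\zeta q$ at each level. Given $y_a$ at some level, $y_{a'}$ is equivalent to $q$ at that level and all coarser ones. Condition also on $[q]_{s''}$ if row $a'$ appears, and apply Lemma~\ref{l:round}. This proves \eqref{e:one}.

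\emph{All blocks.} Define $V^W(w)$ by rotating the already quantized rows. This changes its entropy by $O(n)$ and makes it a function of $(V(v),\kappa)$, block by block. Condition throughout on the Haar matrices of the other user.

Let $\mathcal S$ be an independent random set containing each block with probability $1-\epsilon$. Since $X$ and the $Q_B$ are independent,
\[
\hh(v)\ge\Ent(V_{\mathcal S}(v)|Q_{\mathcal S},\kappa)-\Ent(\kappa).
\]
The omitted blocks carry $\lesssim0$ bits on average, so on average $\hh^W(w)\lesssim\Ent(V^W_{\mathcal S}(w)|Q_{\mathcal S},\kappa)$. Put $Z_B=(\kappa,Q_{\mathcal S\setminus B},V_{\mathcal S\setminus B}(v))$. The chain rule, followed by further conditioning, gives
\[
\EE\sum_{B\in\mathcal S}\Ent\big(V_B(v)\,\big|\,V_B^W(w),Z_B,Q_B\big)\lesssim\hh(v)-\hh^W(w).
\]
The dependence in block $B$ is
\[
\Delta_B=I(Q_B;X,Z_B)=I(Q_B;\kappa|X,Q_{\mathcal S\setminus B}).
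\]
The sum $\sum_B\EE\Delta_B$ is the derivative of $\EE\,I(Q_{\mathcal S};\kappa|X)$ with respect to the inclusion probability. It is nondecreasing in that probability, because the $Q_B$ are independent. Hence $\sum_B\EE\Delta_B\le\Ent(\kappa)/\epsilon=O(n)$.

Transfer \eqref{e:one} to each block, using $\eta=\epsilon/4$. With probability $1-(1+\Delta_B)o(1)$, the quantity $\sigma^Z$ changes by at most $\epsilon/4$ between the two laws. By \eqref{e:rules}, $\sigma\le\sigma^{Z_B}+\epsilon/2$ under the true law with probability $1-o(1)$. The ceilings may therefore be replaced by the entries of $k[\kappa,v]$, at a total cost of $n\,o(\ell)$.

Finally, $v_s-w_s$ is nondecreasing in $s$. Shifting the level index back from $s-1$ to $s$ thus loses at most $\nu|B|\ell$ per block. This loss and that of the omitted blocks are both $\lesssim0$, which proves Part~2.

\section{Proof of Lemma~\ref{l:kak}}\label{a:kak}

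We first show that, in the setting of Lemma~\ref{l:round} with $b\le T$,
\begin{equation}\label{e:pk}
\iota([q]_s)\preceq\iota([p+\zeta q]_s\,|\,\zeta).
\end{equation}
Pad the vectors with zeros so that $b=T$. If \eqref{e:pk} fails, pigeonholing gives $\eta>0$ and numbers $\alpha=\alpha(\ell)$ such that, with probability bounded below, the left side is at least $\alpha$ and the right side is at most $\alpha-\eta\ell$. On this event $p+\zeta q$ lies in a set $A_\zeta$, determined by $\zeta$, made of at most $2^{\alpha-\eta\ell}$ cubes of side $\delta_s$.

By Fubini's theorem, we can fix the imaginary part of $\zeta$ so that the following holds. With probability bounded below, $(p,q)$ satisfies $\iota([q]_s)\ge\alpha$, and $p+\zeta q\in A_\zeta$ for a set of real parts of measure bounded below. Such pairs take at least $c2^\alpha$ values of $[q]_s$.

The corresponding real lines $(\operatorname{Re}\zeta,\,p+\zeta q)$ in $\mathbb R^{2T+1}$ thus include $c'2^\alpha$ lines with $\delta_s$-separated directions. Thicken each $A_\zeta$ by $O(\delta_s)$, and take the union over the bounded range of $\operatorname{Re}\zeta$. This set contains a fixed fraction of a unit tube around each of these lines. Its volume is $O(2^{\alpha-\eta\ell}\delta_s^{2T})$, which contradicts $\Kak(2T+1)$. This proves \eqref{e:pk}.

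Next consider one block, with $Q_B$ independent of $(X,Z)$, where $Z$ determines $u$ and $U_B$. Let $e$ be a row of $U_B$, and let $g$ be an independent standard Gaussian row. Write $g=g^\perp+\zeta e$, so that $gX_B=p+\zeta q$ with $q=eX_B$. The variables $g^\perp$ and $\zeta$ are bounded outside an event of arbitrarily small probability. By \eqref{e:pk}, replacing $e$ by $g$ does not decrease the information density, in the sense of $\preceq$.

Replace the rows one at a time, conditioning on the observations of the others. Then apply Gram--Schmidt to the Gaussian rows to obtain a Haar matrix. Earlier rows are observed at least as finely as later ones, so the new observation is equivalent to the old outside an event of arbitrarily small probability. Hence
\[
\iota(\widetilde V_B|Z)\preceq\iota(V_B(u)|Z,Q_B).
\]

Finally, number the blocks, and condition throughout on the Haar matrices of the other user. Put
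\[
h_m=\Ent\big(V_{\le m}(u),\widetilde V_{>m}\,\big|\,\kappa,Q_{\le m}\big).
\]
Then $h_0\ge\Ent(\widetilde V|Q,\kappa)$, and the last $h_m$ equals $\hh(u)$. Let $Z_m=(\kappa,Q_{<m},V_{<m}(u),\widetilde V_{>m})$ and
\[
\Delta_m=I(Q_m;X,Z_m)=I(Q_m;\kappa|X,Q_{<m}).
\]
The chain rule and the transfer argument of Appendix~\ref{a:slope} give
\[
h_{m-1}-h_m\le\Delta_m+\Ent(\widetilde V_m|Z_m)-\Ent(V_m(u)|Z_m,Q_m)\le(1+\Delta_m)\,o(\ell).
\]
Since $\sum_m\Delta_m\le\Ent(\kappa)=O(n)$, summing over the blocks proves the lemma.

\end{document}
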